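\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\UU}{\mathrm U}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Superbosonisation via a rank-one recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the superbosonisation identity for unitary symmetry, in the distributional form due to Alldridge--Shaikh and with its explicit constant. The two sides obey the same recursion when one boson and one vector are added. If the new boson is integrated out again, this recursion also settles the purely fermionic case, for which the earlier direct proofs need a separate argument. The identity thereby reduces to the mean value property of polynomials on the unitary group.
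\end{abstract}

\maketitle

\section{Introduction}

The supersymmetry method \cite{efetov} expresses spectral statistics of disordered systems and random matrices as integrals over a large number $n$ of supervectors. For an invariant ensemble, the integrand depends only on the Gram matrix of the vectors. Superbosonisation replaces this Gram matrix by an independent supermatrix of fixed size, so that $n$ survives only as an exponent and in a constant factor.

The idea goes back to Lehmann--Saher--Sokolov--Sommers \cite{lsss} and Hackenbroich--Weidenm\"uller \cite{hw}, and was developed by Fyodorov \cite{fyodorov} and Efetov--Schwiete--Takahashi \cite{est}. The precise formula was established by Littelmann--Sommers--Zirnbauer \cite{lsz} and Sommers \cite{sommers}, and independently, for unitary symmetry, by Basile--Akemann \cite{ba}; see also Refs.~\cite{bekyz,ksg}. Alldridge--Shaikh \cite{as} recast it as an equality of tempered superdistributions, which they proved by Laplace transformation, and they outlined a further proof by Howe duality \cite{as2}. The subject of this paper is the main theorem of Ref.~\cite{as}.

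\bigskip\noindent
Let $Q(v)=vv^*$ be the Gram matrix of $n$ vectors in $\CC^{p|q}$. Let $\Omega$ be the supermanifold of $p|q\times p|q$ matrices whose diagonal blocks lie in the cone $\Herm^+(p)$ of positive definite Hermitian matrices and in the unitary group $\UU(q)$, respectively. For $n\geqslant p$ and suitable $f$, the identity reads
\begin{equation}\label{eq:intro}
  \int|Dv|\,f(Q(v))=C\int_\Omega|Dy|\,\Ber(y)^nf(y).
\end{equation}
For $q=0$, this is the formula for the complex Wishart density. For $p=0$, it is the bosonisation identity, which converts a Grassmann integral into an integral over $\UU(q)$.

The shortest earlier proof known to us is that of Sommers \cite{sommers}, written out there for orthogonal symmetry; Ref.~\cite{lsz} has the same overall plan. It consists of three parts. The first two establish the cases $q=0$ and $p=0$. Each of them takes a rescaling argument to find the density, and then a diagonalisation and an integral of Selberg type to find the constant. The third part is a change of variables which reduces the general case to these two. The proof in Ref.~\cite{as} likewise needs separate evaluations on $\Herm^+(p)$ and on $\UU(q)$, obtained from Gindikin's integral and from spherical polynomials.

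\bigskip\noindent
We show that the third part, in rank one, already contains the other two. Polar coordinates in a single row of $v$ lead from the identity for $(p,n)$ to the identity for $(p+1,n+1)$. This step leaves $n-p$ unchanged. However, testing the identity for $(1,n+1)$ on a function that is Gaussian in the bosonic row gives the identity for $(0,n+1)$. With $q$ fixed, every case is therefore reached along the path
\begin{equation}\label{eq:path}
\begin{split}
  (0,0)\to(1,1)\to(0,1)\to(1,2)\to(0,2)\to\dotsb&\to(0,n-p)\\
  &\to(1,n-p+1)\to\dotsb\to(p,n).
\end{split}
\end{equation}
At $(0,0)$, the identity says that the mean of a polynomial over $\UU(q)$ is its value at $0$. Each arrow contributes one factorial, and this determines $C$. Apart from the basic rules for Berezinians and Berezin integrals, the argument uses only polar coordinates, the binomial theorem, and the theorems of Fubini and Stokes. No result of the papers cited is assumed.

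The individual manipulations have precedents. Rotating, rescaling, and shifting by a nilpotent matrix is the method of Refs.~\cite{sommers,lsz}. For $q=0$, doing so one row at a time is a classical derivation of the Wishart density \cite{bartlett,hsu}. The mean value property and the holomorphic form of the Haar measure are used for $p=q=n$ by Bunder \emph{et al.}~\cite[Section II.D]{bekyz}. Rank-one Grassmann integrals like the one in Proposition~\ref{prop:remove} occur in the proof of the Cayley identity by Caracciolo--Sokal--Sportiello \cite{css} and in Ref.~\cite{as}. What appears to be new is the use of an auxiliary boson to close the induction, so that the two extreme cases and the constant become consequences of the recursion.

\bigskip\noindent
In Section~\ref{sec:identity}, we define both sides, state the theorem, and reduce it to test functions that are polynomial in the fermion-fermion block. Section~\ref{sec:recursion} contains the recursion. Appendix~\ref{app:shift} supplies the one fact about nilpotent shifts that it requires.

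\section{The superbosonisation identity}\label{sec:identity}

Throughout, $q\geqslant0$ is fixed and $n\geqslant p\geqslant0$. Spaces of empty matrices are points of mass one.

\subsection{Preliminaries}

\emph{Supermatrices.} We write the coordinates of $W=\CC^{p|q\times p|q}$ as
\[
  y=\begin{pmatrix}z&\zeta\\ \omega&w\end{pmatrix},
\]
where $z$ and $w$ are even, of size $p\times p$ and $q\times q$, and $\zeta,\omega$ are odd. The supertrace is $\str y=\tr z-\tr w$. The Berezinian is multiplicative and is given by
\begin{equation}\label{eq:ber}
  \Ber(y)=\frac{\det(z-\zeta w^{-1}\omega)}{\det w}=\frac{\det z}{\det(w-\omega z^{-1}\zeta)}.
\end{equation}
A superfunction $f$ is a polynomial in $\zeta,\omega$ whose coefficients are functions of $z,w$. Nilpotent arguments are inserted by Taylor expansion. If $D$ is a differential operator with constant coefficients, then $f(D;z,w)$ denotes the value of $Df$ at $(z,w)$ and $\zeta=\omega=0$.

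\emph{Berezin integrals.} For matrices $\xi$ and $\eta$ of odd variables, of size $q\times m$ and $m\times q$, the integral $\int d(\xi,\eta)$ extracts the coefficient of $\prod_{k,j}(\xi_{kj}\eta_{jk})$. Since the variables come in pairs, such integrals can be interchanged without signs. They are invariant under translations of the odd variables, and a linear substitution of these contributes the inverse of its determinant as Jacobian.

\emph{Test functions.} We call a function on $\Herm^+(p)$ \emph{rapidly decreasing} if its product with $(1+\tr z)^N$ is bounded for every $N$. (On the cone, $\tr z$ is comparable to any norm.)

Let $\mathscr E$ be the space of smooth superfunctions on $\Herm(p)\times\Herm(q)$ for which all of the seminorms
\[
  \sup\nolimits_{z\in\Herm^+(p)}(1+\tr z)^N|f(D;z,w)|
\]
are finite, where $N$, $D$, and $w\in\Herm(q)$ are arbitrary. The Schwartz space $\mathscr S$, consisting of the superfunctions with Schwartz coefficients, is continuously included in $\mathscr E$. A \emph{tempered superdistribution} is a continuous functional on $\mathscr S$.

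Let $\mathscr H$ be the space of superfunctions $f$ on $\Herm^+(p)\times\CC^{q\times q}$ that are continuous, holomorphic in $w$, and such that $f(D;z,0)$ is rapidly decreasing for every $D$ in the variables $w,\zeta,\omega$. It contains $e^{-\str}$. By restriction, it also contains both classes of holomorphic test functions of Ref.~\cite{as}. These are the superfunctions on $(\Herm^+(p)+i\Herm(p))\times\CC^{q\times q}$ with Paley--Wiener estimates in $z$, and the Paley--Wiener space $\mathscr Z$. The latter is the dense subspace of $\mathscr S$ in which the coefficients have compactly supported Fourier transforms.

\subsection{The two functionals}

Let $V_{p,n}$ be the superspace of pairs $v=(a,a')$, where
\[
  a=\begin{pmatrix}x\\ \xi\end{pmatrix},\qquad a'=\begin{pmatrix}x^*&\eta\end{pmatrix},\qquad
  Q(v):=aa'=\begin{pmatrix}xx^*&x\eta\\ \xi x^*&\xi\eta\end{pmatrix}.
\]
Here, $x\in\CC^{p\times n}$, and $\xi,\eta$ are odd, of size $q\times n$ and $n\times q$. Since $n\geqslant p$, we have $xx^*\in\Herm^+(p)$ for almost all $x$. Set
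\[
  dx:=\prod_{i,j}\frac{d\Re x_{ij}\,d\Im x_{ij}}\pi,\qquad dv:=dx\,d(\xi,\eta),\qquad
  L_{p,n}(f):=\int_{V_{p,n}}dv\,f(Q(v)).
\]
As $e^{\tr\xi\eta}=\prod_{k,j}(1+\xi_{kj}\eta_{jk})$, we have $L_{p,n}(e^{-\str})=1$. The flat density $|Dv|$ in Equation~\eqref{eq:intro} is a positive multiple $G\,dv$, whose normalisation we leave arbitrary. Thus, the \emph{left-hand side} of the identity is the functional
\begin{equation}\label{eq:lhs}
  Q_\sharp(|Dv|)=G\,L_{p,n},\qquad G=\int|Dv|\,e^{-\str Q(v)}.
\end{equation}

On $\Omega=\Omega_p$, the block $z$ runs over $\Herm^+(p)$ and $w$ over $\UU(q)$. Let $|dz|$ be the Lebesgue density of the trace form and $|dw|$ the Haar probability measure. The \emph{right-hand side} is the Riesz superdistribution $T_n(f):=\int_\Omega|Dy|\,\Ber(y)^nf(y)$, where
\[
  |Dy|:=\frac{|dz|\,|dw|}{\det(z)^p}\,d(\omega,\zeta)\,\det(z-\zeta w^{-1}\omega)^q\det(w-\omega z^{-1}\zeta)^p.
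\]
It is convenient to use instead the flat density $dy:=dz\,dw\,d(\omega,\zeta)$, where
\[
  dz:=\prod_idz_{ii}\prod_{i>j}\frac{d\Re z_{ij}\,d\Im z_{ij}}\pi,\qquad dw:=\det(w)^q\,|dw|.
\]
Then $|dz|=(2\pi)^{p(p-1)/2}dz$, and Equation~\eqref{eq:ber} gives
\begin{equation}\label{eq:rhs}
  T_n=(2\pi)^{p(p-1)/2}R_{p,n},\qquad R_{p,n}(f):=\int_{\Omega_p}dy\,\Ber(y)^{n-p+q}f(y).
\end{equation}

The integral over $z$ is understood to be taken last. By the first formula in Equation~\eqref{eq:ber}, $\Ber(y)^{n-p+q}$ is a \emph{polynomial} in $z,\zeta,\omega,w$, and $\det(w)^{-1}$. Hence, if the coefficients of $f$ decrease rapidly, uniformly in $w\in\UU(q)$, then the integral converges absolutely and the order is immaterial. This applies to $f\in\mathscr Z$, to every $f\in\mathscr H$ that is polynomial in $w$, and to $e^{-\str}$. The value of the Gindikin gamma function at $n\one=(n,\dotsc,n)$ is by definition
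\[
  \Gamma_\Omega(n\one):=T_n(e^{-\str}).
\]

Both functionals depend only on finitely many derivatives of $f$ at $w=0$.

\begin{lemma}\label{lem:jet}
The quantities $L_{p,n}(f)$, for $f\in\mathscr E$ or $f\in\mathscr H$, and $R_{p,n}(f)$, for $f\in\mathscr H$, are finite sums of absolutely convergent integrals of the form
\[
  \int_{\CC^{p\times n}}dx\,P(x,\bar x)\,f(D;xx^*,0)\quad\text{and}\quad\int_{\Herm^+(p)}dz\,P(z)\,f(D;z,0),
\]
respectively. The polynomials $P$ and the operators $D$ are independent of $f$, and the $D$ involve only $w,\zeta,\omega$.
\end{lemma}

\begin{proof}
For $L_{p,n}$, expand $f(Q(v))$ in the nilpotent blocks $x\eta$, $\xi x^*$, and $\xi\eta$, and integrate over $\xi,\eta$.

For $R_{p,n}$, integration over $\omega,\zeta$ leaves finitely many terms $P(z)h(w)g(z,w)$, to be integrated against $|dw|$ and $dz$. Here, $g$ is a coefficient of $f$, and $h\in\CC[w,\det(w)^{-1}]$ is homogeneous, say of degree $-d$. For fixed $z$, the Taylor series of $g$ at $w=0$ converges uniformly on $\UU(q)$. Since $|dw|$ is invariant under $w\mapsto e^{i\theta}w$, only its part of degree $d$ contributes.

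In both cases, the remaining integrals converge because $f(D;z,0)$ is rapidly decreasing.
\end{proof}

\subsection{Statement of the Theorem}

\begin{theorem}[Superbosonisation identity]\label{thm:main}
Let $n\geqslant p$. Then
\begin{equation}\label{eq:gamma}
  \Gamma_\Omega(n\one)=(2\pi)^{p(p-1)/2}\gamma_{p,n},\qquad
  \gamma_{p,n}:=\prod_{j=1}^p(n-j)!\,\prod_{k=0}^{q-1}\frac{k!}{(n-p+k)!}>0,
\end{equation}
and every $f\in\mathscr H$ satisfies
\begin{equation}\label{eq:main}
  \int_{V_{p,n}}|Dv|\,f(Q(v))=\frac G{\Gamma_\Omega(n\one)}\int_\Omega|Dy|\,\Ber(y)^nf(y).
\end{equation}
The functional $T_n$ extends from $\mathscr Z$ to a tempered superdistribution, and as such,
\[
  Q_\sharp(|Dv|)=\frac G{\Gamma_\Omega(n\one)}\,T_n.
\]
Both sides extend further to continuous functionals on $\mathscr E$.
\end{theorem}

\begin{remark}
Equation~\eqref{eq:gamma} agrees with the product formula of Ref.~\cite{as} at $n\one$, the only argument that enters the theorem: there, the factors $\Gamma(n+k)$ and $\Gamma(n+q-k+1)$ cancel in the product over $k=1,\dotsc,q$. The Gaussian integral $G$ is given in Ref.~\cite{as} as $\sqrt\pi^{\,np}$, so normalising $|Dv|$ by this value yields the statement printed there. If $|Dv|$ is normalised by orthonormal bases of the supertrace form, as in the text of that paper, then the value should read $G=(2\pi)^{np}$.
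\end{remark}

Let $\mathscr P_p\subseteq\mathscr H$ be the space of polynomials in $w,\zeta,\omega$ whose coefficients are continuous, rapidly decreasing functions on $\Herm^+(p)$. The theorem rests on the following special case, which is proved in Section~\ref{sec:recursion}.

\begin{proposition}\label{prop:core}
For $n\geqslant p$, we have $R_{p,n}=\gamma_{p,n}L_{p,n}$ on $\mathscr P_p$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:jet}, neither $L_{p,n}(f)$ nor $R_{p,n}(f)$ changes when $f\in\mathscr H$ is replaced by its Taylor polynomial at $w=0$ of sufficiently high order. This lies in $\mathscr P_p$, so $R_{p,n}=\gamma_{p,n}L_{p,n}$ on all of $\mathscr H$. In view of Equations~\eqref{eq:lhs} and~\eqref{eq:rhs}, the choice $f=e^{-\str}$ gives Equation~\eqref{eq:gamma}, and Equation~\eqref{eq:main} follows.

In particular, $T_n$ agrees on $\mathscr Z$ with $\Gamma_\Omega(n\one)L_{p,n}$. By Lemma~\ref{lem:jet}, this functional is bounded by finitely many of the seminorms of $\mathscr E$. It is therefore continuous on $\mathscr E$ and on $\mathscr S$, and provides the required extensions.
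\end{proof}

\section{The rank-one recursion}\label{sec:recursion}

In this section, we establish the two kinds of arrows in the path~\eqref{eq:path} and deduce Proposition~\ref{prop:core}.

\subsection{Adding a boson}

Denote the variable of $V_{p,1}$ by $(b,b')$ and its density by $db$. Thus, $b=\bigl(\begin{smallmatrix}u\\ \beta\end{smallmatrix}\bigr)$ and $b'=(u^*\ \beta')$, where $u\in\CC^p$ and $\beta,\beta'$ are odd. For $t>0$, consider the supermatrix of size $(p+1)|q$ given by
\begin{equation}\label{eq:border}
  \Phi(t,b,y):=\begin{pmatrix}t&\sqrt t\,b'\\ \sqrt t\,b&y+bb'\end{pmatrix}
  =\begin{pmatrix}\sqrt t&0\\ b&1\end{pmatrix}\begin{pmatrix}1&0\\ 0&y\end{pmatrix}\begin{pmatrix}\sqrt t&b'\\ 0&1\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:add}
Let $n\geqslant p$ and $f\in\mathscr P_{p+1}$, and set
\[
  g(y):=\int_0^\infty dt\,t^n\int_{V_{p,1}}db\,f(\Phi(t,b,y)).
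\]
Then $g\in\mathscr P_p$, and
\[
  L_{p+1,n+1}(f)=\frac1{n!}\,L_{p,n}(g),\qquad R_{p+1,n+1}(f)=R_{p,n}(g).
\]
\end{proposition}

\begin{proof}
The boson-boson block of $\Phi(t,b,y)$ is the ordinary Hermitian matrix
\[
  Z=\begin{pmatrix}t&\sqrt t\,u^*\\ \sqrt t\,u&z+uu^*\end{pmatrix}.
\]
The Schur complement of $t$ in $Z$ is $z$, so $Z$ is positive definite if and only if $z$ is. Moreover, $\tr Z=t+|u|^2+\tr z$. Hence $f(\Phi(t,b,y))$ is a polynomial in $w$ and the odd variables whose coefficients are continuous and $O((1+t+|u|^2+\tr z)^{-N})$ for all $N$. By dominated convergence, $g\in\mathscr P_p$. The same bound justifies the changes in the order of integration below.

\smallskip
\emph{The left-hand side.} Let $(A,A')$ be the variable of $V_{p+1,n+1}$, let $r\in\CC^{n+1}$ be the first row of $A$, and let $F(r)$, for $r\neq0$, be the integral of $f(AA')$ over all other variables. For $k\in\UU(n+1)$, the substitution $(A,A')\mapsto(Ak,k^{-1}A')$ preserves $AA'$ and the Lebesgue measure of each even row. It also preserves the odd integral, since the Jacobians $\det(k)^{-q}$ and $\det(k)^q$ cancel. Therefore, $F$ is radial, and polar coordinates with $t=|r|^2$ give
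\[
  L_{p+1,n+1}(f)=\frac1{n!}\int_0^\infty dt\,t^n\,F(\sqrt t,0,\dotsc,0).
\]
For this value of the first row, we have
\[
  AA'=\begin{pmatrix}\sqrt t&0\\ b&a\end{pmatrix}\begin{pmatrix}\sqrt t&b'\\ 0&a'\end{pmatrix}=\Phi(t,b,aa'),
\]
where $(b,b')$ runs over $V_{p,1}$ and $(a,a')$ over $V_{p,n}$. This proves the first formula.

\smallskip
\emph{The right-hand side.} Split off the first row and column of the variable of $\Omega_{p+1}$:
\[
  Y=\begin{pmatrix}t&c'\\ c&\tilde y\end{pmatrix},\qquad dY=dt\,dc\,d\tilde y,
\]
where $dc$ is the density of $V_{p,1}$. Fix $t>0$ and substitute $(c,c')=\sqrt t\,(b,b')$. This rescales $2p$ real and $2q$ odd variables, so $dc=t^{p-q}\,db$. Next, substitute $\tilde y=y+bb'$, that is,
\[
  \tilde z=z+uu^*,\qquad\tilde\zeta=\zeta+u\beta',\qquad\tilde\omega=\omega+\beta u^*,\qquad\tilde w=w+\beta\beta'.
\]
The first of these is an ordinary translation, after which the domain $Z>0$ reads $z>0$. The second and third are translations of odd variables. The fourth leaves the integral unchanged by Lemma~\ref{lem:shift}, because the integrand is holomorphic in $\tilde w\in\GL(q,\CC)$. Thus $Y=\Phi(t,b,y)$, where $y$ runs over $\Omega_p$ with density $dy$.

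By Equation~\eqref{eq:border}, $\Ber(Y)=t\Ber(y)$. The exponent $s:=n-p+q$ is the same for $(p+1,n+1)$ as for $(p,n)$, so
\[
  R_{p+1,n+1}(f)=\int_0^\infty dt\,t^{p-q+s}\int_{V_{p,1}}db\int_{\Omega_p}dy\,\Ber(y)^sf(\Phi(t,b,y)).
\]
Since $p-q+s=n$, this equals $R_{p,n}(g)$.
\end{proof}

\subsection{Removing a boson}

For $p=1$, the block $z$ is a positive number, which we can integrate out explicitly.

\begin{proposition}\label{prop:remove}
Let $n\geqslant0$ and $g\in\mathscr P_0=\CC[w]$, and define $f\in\mathscr P_1$ by $f(y):=e^{-z}g(w)$. Then
\[
  L_{1,n+1}(f)=L_{0,n+1}(g),\qquad R_{1,n+1}(f)=(n+q)!\,R_{0,n+1}(g).
\]
\end{proposition}

\begin{proof}
The first formula holds because $\int dx\,e^{-|x|^2}=1$.

For the second, we have $\Ber(y)=(z-\zeta w^{-1}\omega)/\det w$. The $q$th power of $-\zeta w^{-1}\omega=\sum_k(w^{-1}\omega)_k\zeta_k$ is $q!\det(w)^{-1}\prod_k(\omega_k\zeta_k)$. By the binomial theorem,
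\[
  \int d(\omega,\zeta)\,\Ber(y)^{n+q}=\frac{(n+q)!}{n!}\,z^n\det(w)^{-(n+1+q)}.
\]
Now integrate against $e^{-z}g(w)\,dz\,dw$. The integral over $z$ gives $n!$, and the integral over $w$ gives $R_{0,n+1}(g)$, since the Berezinian for $p=0$ is $\det(w)^{-1}$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
For $p=n=0$, the assertion is that $\int_{\UU(q)}|dw|\,f(w)=f(0)$ for every $f\in\CC[w]$. This follows from the invariance of $|dw|$ under $w\mapsto e^{i\theta}w$. From the definition of the constants, we read off
\[
  \gamma_{p+1,n+1}=n!\,\gamma_{p,n},\qquad\gamma_{1,n+1}=(n+q)!\,\gamma_{0,n+1}.
\]
So, by Proposition~\ref{prop:add}, the case $(p,n)$ implies the case $(p+1,n+1)$; and by Proposition~\ref{prop:remove}, the case $(1,n+1)$ implies the case $(0,n+1)$. Alternating these two implications proves the case $(0,m)$ for every $m\geqslant0$. Starting from $m=n-p$ and applying the first one $p$ times proves the case $(p,n)$.
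\end{proof}

\appendix

\section{Nilpotent shifts on the unitary group}\label{app:shift}

The following translation invariance is well known \cite{lsz,sommers,bekyz}. Recall that $dw=\det(w)^q\,|dw|$.

\begin{lemma}\label{lem:shift}
Let $\Lambda$ be a finite-dimensional Grassmann algebra, $h:\GL(q,\CC)\to\Lambda$ holomorphic, and $\nu$ a $q\times q$ matrix of even nilpotent elements of $\Lambda$. Then
\[
  \int_{\UU(q)}dw\,h(w+\nu)=\int_{\UU(q)}dw\,h(w).
\]
\end{lemma}

\begin{proof}
Let $\alpha:=\bigwedge_{i,j}dw_{ij}$. The holomorphic form $\det(w)^{-q}\alpha$ on $\GL(q,\CC)$ is left-invariant. Its restriction to $\UU(q)$ is non-zero, since $\mathfrak u(q)$ is a real form of $\CC^{q\times q}$. By the uniqueness of Haar measure, integration against $dw$ is thus a constant multiple of integration against $\alpha$.

By Taylor's formula, $h(w+\nu)-h(w)$ is a finite sum of derivatives $\partial g/\partial w_{ij}$ of holomorphic functions $g$. For each of these,
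\[
  \frac{\partial g}{\partial w_{ij}}\,\alpha=\pm\,d\Bigl(g\bigwedge\nolimits_{(k,l)\neq(i,j)}dw_{kl}\Bigr),
\]
and the integral of this form over the closed manifold $\UU(q)$ vanishes by Stokes's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} A.~Alldridge and Z.~Shaikh, \emph{Superbosonisation via Riesz superdistributions}, arXiv:1301.6569.

\bibitem{as2} A.~Alldridge and Z.~Shaikh, \emph{Superbosonisation, Riesz superdistributions, and highest weight modules (extended version)}, arXiv:1306.4215.

\bibitem{bartlett} M.~S. Bartlett, \emph{On the theory of statistical regression}, Proc. Roy. Soc. Edinburgh \textbf{53} (1933), 260--283.

\bibitem{ba} F.~Basile and G.~Akemann, \emph{Equivalence of QCD in the $\epsilon$-regime and chiral random matrix theory with or without chemical potential}, J. High Energy Phys. \textbf{12} (2007), 043, arXiv:0710.0376.

\bibitem{bekyz} J.~E. Bunder, K.~B. Efetov, V.~E. Kravtsov, O.~M. Yevtushenko, and M.~R. Zirnbauer, \emph{Superbosonization formula and its application to random matrix theory}, J. Stat. Phys. \textbf{129} (2007), 809--832, arXiv:0707.2932.

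\bibitem{css} S.~Caracciolo, A.~D. Sokal, and A.~Sportiello, \emph{Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians}, Adv. Appl. Math. \textbf{50} (2013), 474--594, arXiv:1105.6270.

\bibitem{efetov} K.~B. Efetov, \emph{Supersymmetry in Disorder and Chaos}, Cambridge University Press, 1997.

\bibitem{est} K.~B. Efetov, G.~Schwiete, and K.~Takahashi, \emph{Bosonization for disordered and chaotic systems}, Phys. Rev. Lett. \textbf{92} (2004), 026807.

\bibitem{fyodorov} Y.~V. Fyodorov, \emph{Negative moments of characteristic polynomials of random matrices: Ingham--Siegel integral as an alternative to Hubbard--Stratonovich transformation}, Nuclear Phys. B \textbf{621} (2002), 643--674.

\bibitem{hw} G.~Hackenbroich and H.~A. Weidenm\"uller, \emph{Universality of random-matrix results for non-Gaussian ensembles}, Phys. Rev. Lett. \textbf{74} (1995), 4418--4421.

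\bibitem{hsu} P.~L. Hsu, \emph{A new proof of the joint product moment distribution}, Proc. Cambridge Philos. Soc. \textbf{35} (1939), 336--338.

\bibitem{ksg} M.~Kieburg, H.-J. Sommers, and T.~Guhr, \emph{Comparison of the superbosonization formula and the generalized Hubbard--Stratonovich transformation}, J. Phys. A \textbf{42} (2009), 275206, arXiv:0905.3256.

\bibitem{lsss} N.~Lehmann, D.~Saher, V.~V. Sokolov, and H.-J. Sommers, \emph{Chaotic scattering: the supersymmetry method for large number of channels}, Nuclear Phys. A \textbf{582} (1995), 223--256.

\bibitem{lsz} P.~Littelmann, H.-J. Sommers, and M.~R. Zirnbauer, \emph{Superbosonization of invariant random matrix ensembles}, Comm. Math. Phys. \textbf{283} (2008), 343--395, arXiv:0707.2929.

\bibitem{sommers} H.-J. Sommers, \emph{Superbosonization}, Acta Phys. Polon. B \textbf{38} (2007), 4105--4110, arXiv:0710.5375.

\end{thebibliography}

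\end{document}
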